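# Short proofs of the Ginzburg–Gürel persistence and action gap theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the local Floer homology of an isolated fixed point persists under admissible iterations. The proof consists of two explicit homotopies of a single symplectic map. It uses no generating functions, no Morse theory and no case distinction according to degeneracy. We then prove the bounded action–index gap theorem. Its degenerate case, which the original paper quotes from the proof of the Conley conjecture, is proved here directly with one comparison Hamiltonian.

## 1. Statements and previous work

Let $(M^{2n},\omega)$ be symplectically aspherical and let $H:S^1\times M\to\mathbb R$ be a Hamiltonian. Let $H^{\#k}$ generate $(\varphi_H^t)^k$. We follow the conventions of [GG]:

- Orbits are contractible and coefficients are in $\mathbb Z_2$.
- $i_{X_H}\omega=-dH$, and the action is $A=-\int_{\rm disc}\omega+\int H\,dt$.
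- The Conley–Zehnder index $\mu$ equals $n$ at a nondegenerate maximum with small Hessian. The mean index is $\Delta$.

Let $P$ be the linearized return map of a one-periodic orbit. An integer $k\ge1$ is *admissible* if $\lambda^k\ne1$ for every eigenvalue $\lambda\neq1$ of $P$. Equivalently,
$$T=1+P+\dots+P^{k-1}\quad\text{is invertible.}$$
It is *good* if the numbers of eigenvalues of $P$ and of $P^k$ in $(-1,0)$ have the same parity. The orbit is *strongly degenerate* if $P$ is unipotent. An infinite increasing sequence of positive integers is *quasi-arithmetic* if its consecutive differences are bounded.

We prove both principal theorems of [GG], numbered 1.1 and 1.7 there.

**Theorem A (persistence).** *Let $x$ be an isolated one-periodic orbit of $H$ and let $k$ be admissible. Then $x^k$ is isolated, and for some integer $s_k$,*
$$HF_{*+s_k}(H^{\#k},x^k)\cong HF_*(H,x).$$
*Suppose these groups are nonzero. Then:*

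1. *$s_k/k\to\Delta(x)$.*
2. *$s_k$ is even if and only if $k$ is good.*
3. *If $\Delta(x)=0$ and $HF_n(H,x)\ne0$, then $x$ is strongly degenerate and all $s_k$ vanish.*

**Theorem B (bounded gap).** *Let $M$ be closed and let the fixed points of $\varphi_H$ be isolated. There are quasi-arithmetic sequences of iterations admissible for all fixed points. For each such sequence there are a quasi-arithmetic subsequence $\nu_i$, a one-periodic orbit $x$, and $\nu_i$-periodic orbits $y_i$ such that the numbers*
$$|A(x^{\nu_i})-A(y_i)|+|\Delta(x^{\nu_i})-\Delta(y_i)|$$
*are positive and bounded.*

Two points of wording differ from the arXiv text of [GG].

- We write the shift with the sign for which (1) holds. This is the sign used in the proof of (1) there.
- We use the definition of "good" from [HHM], which does not count the eigenvalue $-1$. If pairs $\{-1,-1\}$ are counted, the parity assertion is false. Take $k=2$ and the product of a rotation by $\pi/2$ with $\operatorname{diag}(-2,-1/2)$. Both $P$ and $P^2$ have one negative pair, but $s_2$ is odd.

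### Previous proofs

Ginzburg and Gürel prove Theorem A in four cases: nondegenerate, strongly degenerate, split and general. They use estimates for generating functions of iterates, a Floer–Morse comparison for nearly autonomous Hamiltonians, and the parametric Morse lemma. Isolation of $x^k$ takes a separate section.

Hein, Hryniewicz and Macarini [HHM] use Gromoll–Meyer splitting to prove the analogous theorem for discrete action functionals, and they identify the shift. To deduce Theorem A, one must also identify their groups with local Floer homology.

The degenerate case of Theorem B is quoted in [GG] from Ginzburg [Gi], who built on Hingston [Hi]. That argument uses a sequence of symplectic frames, global Hamiltonian loops, isospectral deformations, and squeezing between two bump functions. Mazzucchelli [Ma] gave a simpler argument for tori. Bai, Shelukhin, Wilkins and Xu [BSWX] recently used equivariant products to show that an orbit as in Theorem A(3) forces infinitely many periodic points on any closed symplectic manifold. Their paper uses Theorem A as an input.

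### What is new

The contribution is the proofs.

For Theorem A, we deform the cyclic map
$$(z_1,\dots,z_k)\mapsto(\varphi z_k,\varphi z_1,\dots,\varphi z_{k-1})$$
both to $\varphi\times(\text{nondegenerate})$ and to $(\text{nondegenerate})\times\varphi^k$, keeping the fixed point isolated. The Künneth formula then gives the isomorphism and a formula for the shift. Isolation of $x^k$ comes out of the first homotopy.

For the degenerate case of Theorem B, we use one moving chart and one upper barrier. The frames, global loops, isospectral deformations and lower barrier are not needed.

Several ideas are borrowed. The cyclic map is classical and is usually credited to Fuller. Splitting off the directions normal to the fixed set of the cyclic symmetry goes back to Bott [Bo] and Gromoll–Meyer [GM]. The matrix $T$ appears in Shub–Sullivan [SS]. Sections 4 and 5 contain further credits.

## 2. Background for Theorem A

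Let $V$ be a symplectic vector space of dimension $2n$. A *lifted germ* is a smooth path of symplectic germs $(V,0)\to(V,0)$ starting at the identity, up to homotopy with fixed ends. We denote it by the same letter as its endpoint. Lifted germs form a group under pointwise composition. Conjugating by a lifted germ is the same as conjugating by its endpoint.

After a time reparametrization, every such path is generated by a one-periodic Hamiltonian. So a lifted germ $f$ with an isolated fixed point at $0$ has local Floer homology $HF_*(f)$. This is unchanged by symplectic conjugation. It is also unchanged when $\omega$ is multiplied by a positive constant, since multiplying the Hamiltonians by that constant preserves Floer's equation.

We use the following standard facts; see [Fl], [SZ] and [Gi, §3].

**(S1) Invariance.** $HF_*(f_s)$ is constant in a smooth family for which $0$ is *uniformly isolated*, meaning that it is the only fixed point in a neighborhood independent of $s$.

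**(S2) Stabilization.** If $g$ is nondegenerate, then $HF_*(f\times g)\cong HF_{*-\mu(g)}(f)$. This is a special case of the Künneth formula.

**(S3) Indices.** On nondegenerate germs, $\mu$ is locally constant and $(-1)^{\mu(g)-n}=\operatorname{sign}\det(1-dg(0))$. The mean index is continuous, and $\Delta(f^k)=k\Delta(f)$. It is an even integer when $df(0)$ is unipotent. A loop in $\mathrm{Sp}(V)$ with $\Delta=0$ is contractible.

**(S4) Support.** If $HF_m(f)\ne0$, then $|m-\Delta(f)|\le n$. The inequality is strict unless $df(0)$ is unipotent. This follows from the index bounds in [SZ, p. 1357].

A *moving chart* along an orbit $x$ is a one-periodic family of Darboux charts $\theta_t$, from a ball in $V$ to $M$, with $\theta_t(0)=x(t)$. In this chart $H$ is *represented* by the one-periodic Hamiltonian $K$ that generates $\theta_t^{-1}\varphi_H^t\theta_0$ and satisfies $K_t(0)=0$. For any function $R$, we then represent $H+R$ by $K_t+R_t\circ\theta_t$.

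This change of variables preserves Floer's equation. It changes all actions by the constant $A(x)$, and all indices by the constant $\Delta_H(x)-\Delta_K(0)$. Call the chart *adapted* if the latter constant is zero. Adapted charts exist: choose $d\theta_t(0)$ to be a trivialization that extends over a capping disc.

## 3. Proof of Theorem A

Using an adapted chart, assume that $H$ is defined near $0\in V$, with $H_t(0)=0$ and $dH_t(0)=0$. Let $\varphi$ be its lifted germ. Let $\Phi$ be the linearized path, which ends at $P$. Fix an admissible $k\ge2$.

Give $V^k$ the form $\frac1k(\omega\oplus\dots\oplus\omega)$. Then $V^k=D\times W$ symplectically, where
$$D=\{(v,\dots,v)\}\cong(V,\omega),\qquad W=\{w:\textstyle\sum_jw_j=0\}.$$
Write $z_j=v+w_j$ accordingly. The cyclic shift
$$\sigma(z_1,\dots,z_k)=(z_k,z_1,\dots,z_{k-1})$$
has fixed space $D$. Hence $\sigma=\mathrm{id}_D\times\tau$ with $\tau$ nondegenerate. Choose a path from the identity to $\tau$ in $\mathrm{Sp}(W)$; this lifts $\tau$ and $\sigma$. Put
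$$\Gamma=\sigma\circ(\varphi\times\dots\times\varphi).$$

Let $P_W$ and $\Phi_W$ denote the coordinatewise actions of $P$ and $\Phi$ on $W$. A fixed vector of $\tau P_W$ has the form $(u,Pu,\dots,P^{k-1}u)$. Its entries sum to zero, so $Tu=0$ and $u=0$. Thus **$\tau P_W$ is nondegenerate**.

**Lemma 1.** *The origin is an isolated fixed point of $\Gamma$ and of $\varphi^k$, and*
$$HF_*(\Gamma)\cong HF_{*-\mu(\tau\Phi_W)}(\varphi).$$

*Proof.* Let $K^s=(1-s)K^0+sK^1$, where
$$K^0_t=\frac1k\sum_jH_t(v+w_j),\qquad K^1_t=H_t(v)+\frac1k\sum_jH_t(w_j).$$
Both functions are $\sigma$-invariant and restrict to $H_t$ on $D$. They have the same Hessian at $0$, because $\sum w_j=0$.

Put $\Gamma_s=\sigma\circ\varphi_{K^s}$, so that $\Gamma_0=\Gamma$. The flow of $K^s$ commutes with $\sigma$, so it preserves $D$, where it is the flow of $H$. Therefore
$$\Gamma_s(v,0)=(\varphi(v),0),\qquad d\Gamma_s(0)=P\times\tau P_W .$$

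Let $g_s(v,w)$ be the $W$-component of $\Gamma_s(v,w)-(v,w)$. Since $g_s(v,0)=0$,
$$g_s(v,w)=\Big(\int_0^1\partial_wg_s(v,rw)\,dr\Big)w .$$
Near the origin the matrix in brackets is close to $\tau P_W-1$, uniformly in $s$, and so is invertible. Hence a fixed point of $\Gamma_s$ near the origin has $w=0$. It then has $\varphi(v)=v$, so $v=0$.

Thus $0$ is uniformly isolated. Fixed points of $\Gamma_0$ are the $k$-periodic orbits of $\varphi$, so $0$ is also isolated for $\varphi^k$.

Finally, $K^1$ is the sum of a function on $D$ and a function on $W$. So $\Gamma_1=\varphi\times N$, where $N$ has linearized path $\tau\Phi_W$. Apply (S1) and (S2). ∎

**Lemma 2.** $HF_*(\Gamma)\cong HF_{*-\mu(\tau)}(\varphi^k)$.

*Proof.* Let $C=\varphi\times\varphi^2\times\dots\times\varphi^k$. Conjugation by $\sigma$ permutes the factors of a product. Hence, as lifted germs,
$$C^{-1}\Gamma C=\sigma\circ\Pi,\qquad \Pi=\mathrm{id}\times\dots\times\mathrm{id}\times\varphi^k .$$

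The group $O(k)$ acts symplectically on $V^k=V\otimes\mathbb R^k$. Choose $R_s\in SO(k)$, with $R_0=1$, such that the unit vector $c=R_s(1,\dots,1)/\sqrt k$ moves along the shortest arc to $(0,\dots,0,1)$. Then $c_k>0$ throughout.

Put $\sigma_s=R_s\sigma R_s^{-1}$. This map preserves $\sum_jc_jz_j$, and its fixed vectors are $(c_1u,\dots,c_ku)$ with $u\in V$.

Suppose $\sigma_s\Pi(z)=z$ with $z$ near $0$. Applying $z\mapsto\sum c_jz_j$ gives
$$c_k\big(\varphi^k(z_k)-z_k\big)=0 .$$
So $z_k=0$ by Lemma 1. Then $\Pi(z)=z$, so $z$ is a fixed vector of $\sigma_s$ with last entry zero. Hence $z=0$.

Thus $0$ is uniformly isolated for $\sigma_s\Pi$. At $s=1$ this lifted germ is $\tau'\times\varphi^k$, with $\tau'$ conjugate to $\tau$. Apply (S1) and (S2). ∎

The two lemmas give the isomorphism in Theorem A, with
$$s_k=\mu(\tau\Phi_W)-\mu(\tau).\tag{$*$}$$
It remains to check the three properties of the shift.

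**(1)** Choose $m$ with $HF_m(\varphi)\neq0$. By (S3) and (S4), $|m+s_k-k\Delta(x)|\le n$. Divide by $k$.

**(2)** Diagonalizing the cyclic shift gives
$$\det(1-\tau P_W)=\prod_{\zeta^k=1,\ \zeta\ne1}\det(1-\zeta P)=\det T .$$
In particular $\det(1-\tau)=k^{2n}>0$. By $(*)$ and (S3), $(-1)^{s_k}$ is the sign of
$$\det T=\prod_\lambda(1+\lambda+\dots+\lambda^{k-1}),$$
where $\lambda$ runs over the eigenvalues of $P$.

Nonreal eigenvalues come in conjugate pairs, so they affect neither this sign nor goodness. A real $\lambda$ gives a negative factor exactly when $k$ is even and $\lambda<-1$. The symmetry $\lambda\mapsto1/\lambda$ matches the eigenvalues below $-1$ with those in $(-1,0)$. So $s_k$ is odd exactly when $k$ is even and $P$ has an odd number of eigenvalues in $(-1,0)$. This is exactly when $k$ is not good.

**(3)** By (S4), $P$ is unipotent, so $P=e^Y$ with $Y\in\mathfrak{sp}(V)$ nilpotent. The paths $\Phi^r_t=\Phi_te^{-rtY}$, for $0\le r\le1$, have unipotent endpoints. By (S3) their mean index stays zero, so $\Phi^1$ is a contractible loop. Every $k$ is admissible for a unipotent map, so $\tau\Phi_W^r$ stays nondegenerate. Therefore $\mu(\tau\Phi_W)=\mu(\tau)$, and $s_k=0$.

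This proves Theorem A. ∎

## 4. Proof of Theorem B

From now on $M$ is closed. For a nondegenerate Hamiltonian $G$ and an interval $I$, let $CF^I(G)$ be the Floer complex generated by the orbits with action in $I$. Its differential strictly lowers action. For degenerate $G$, the group $HF^I(G)$ is defined by a small perturbation, provided the ends of $I$ avoid the action spectrum. That spectrum is compact and nowhere dense.

We use four more standard facts; see [Fl], [SZ], [Sa], [BPS], and [Ch] for local Morse homology.

**(S5) Continuation.** A continuation trajectory $u$ from $y_-$ to $y_+$ for a homotopy $G^s$ satisfies
$$\iint|\partial_su|^2=A(y_-)-A(y_+)+\iint(\partial_sG^s)(u).$$
So decreasing homotopies induce chain maps on $CF^I$. If $|G-G'|<E$, the natural map $HF^I(G)\to HF^{I+2E}(G)$ factors through $HF^{I+E}(G')$. Also, $HF^I$ is constant in a family whose action spectra avoid the ends of $I$.

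**(S6) Local and global homology.** Let $y$ be an isolated orbit of action $0$. For small $\eta>0$ and every sufficiently small nondegenerate perturbation $G$, the local complex of $y$ is a direct summand of $CF^{(-\eta,\eta)}(G)$. The reason is that trajectories leaving an isolating neighborhood have energy bounded below. If all orbits of $H$ are isolated, then some orbit has $HF_n(H,x)\ne0$, because $HF_n(H)\cong H_{2n}(M)\neq0$.

**(S7) Limits.** Let nondegenerate Hamiltonians converge smoothly to $G$, each with a chosen orbit of index $m$. Then a subsequence of these orbits converges to an orbit $y$ of $G$. The actions converge to $A(y)$, and $|\Delta(y)-m|\le n$.

**(S8) Autonomous Hamiltonians.** At an isolated critical point with small Hessian, $HF_*$ is the local Morse homology $HM_{*+n}$. The top group $HM_{2n}$ is nonzero only at a strict local maximum.

Choose $x$ with $HF_n(H,x)\ne0$, and write $\Delta=\Delta(x)$. By (S4), $\Delta\ge0$. Add a constant to $H$ so that $A(x)=0$. Then reparametrize time so that $H_t=0$ near $t=0$, which makes every $H^{\#k}$ periodic. Neither operation changes the gaps.

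The first proposition is a condensed form of the stability argument of [GG].

**Proposition 3.** *Let $k$ be admissible, let $(l-k)\Delta>2n$, and let $E>(l-k)\max|H|$. Then there is one of the following:*

- *a $k$-periodic orbit $y$ with $0<|A(y)|\le3E$ and $|\Delta(y)-k\Delta|\le2n+1$;*
- *an $l$-periodic orbit $y$ with $|A(y)|\le2E$ and $0<l\Delta-\Delta(y)\le(l-k)\Delta+2n$.*

*Proof.* By Theorem A, $HF_m(H^{\#k},x^k)\ne0$ for some $m$, and $|m-k\Delta|\le n$. Suppose the first alternative fails. Fix $\eta<E$ as in (S6). Let $G$ and $G'$ be sufficiently small nondegenerate perturbations of $H^{\#k}$ and $H^{\#l}$, so that $|G-G'|<E$.

By (S7), every orbit of $G$ of index $m-1$, $m$ or $m+1$ with action in $(-3E,3E)$ has action in $(-\eta,\eta)$. So the natural map
$$HF_m^{(-3E,E)}(G)\to HF_m^{(-E,3E)}(G)$$
is the identity of $HF_m^{(-\eta,\eta)}(G)$. This group is nonzero by (S6).

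The map factors through $HF_m^{(-2E,2E)}(G')$. Hence $G'$ has an orbit of index $m$ with action in $(-2E,2E)$. By (S7), we obtain an $l$-periodic orbit $y$ with $|A(y)|\le2E$ and $|\Delta(y)-k\Delta|\le2n$. This gives the second alternative. ∎

The second proposition is proved in Section 5.

**Proposition 4.** *Suppose $\Delta=0$. For every $\varepsilon>0$ and all sufficiently large $k$, there is a $k$-periodic orbit $y$ with $0\le A(y)\le\varepsilon$ and $1\le\Delta(y)\le2n+1$.*

*Proof of Theorem B.* There are finitely many fixed points. Let $q$ be a common multiple of the orders of the roots of unity among their eigenvalues. Every $k\equiv1\pmod q$ is admissible, which gives a quasi-arithmetic sequence.

Now let $l_i$ be any increasing sequence of admissible iterations with $l_{i+1}-l_i\le d$.

If $\Delta=0$, take a tail of the sequence and apply Proposition 4.

If $\Delta>0$, fix an integer $r>2n/\Delta$ and a number $E>rd\max|H|$. Apply Proposition 3 to each pair $(l_i,l_{i+r})$. For every $i$, one of these two periods carries an orbit whose gap is positive and at most $3E+rd\Delta+2n+1$. These periods form a quasi-arithmetic subsequence. ∎

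## 5. Proof of Proposition 4

The use of a generating function with a local maximum is due to Hingston [Hi]. Comparison with a radial Hamiltonian follows Ginzburg [Gi]. The stationary continuation trajectory in Step 4 is used by Kerman and Lalonde [KL], and in [Gi].

Unlike [Gi], we allow $A(y)=0$. This suffices because $\Delta(y)\ge1$, and it lets us work with nondegenerate perturbations and pass to a limit.

### Step 1. A chart in which $x$ is a maximum

Let $\varphi$ be the germ of $\varphi_H$ in a Darboux chart $\theta$ centered at $x(0)$. By (S4), $P=d\varphi(0)$ is unipotent. So $z\mapsto\frac12(z+\varphi(z))$ is a local diffeomorphism, and
$$X\big(\tfrac12(z+\varphi(z))\big)=\varphi(z)-z$$
defines a vector field with an isolated zero at $0$. Its derivative $dX(0)=2(P-1)(P+1)^{-1}$ is nilpotent. Hence the maps $p_t=\mathrm{id}+\frac t2X$ are local diffeomorphisms. The path
$$\kappa_t=p_t\circ p_{-t}^{-1},\qquad 0\le t\le1,$$
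joins the identity to $\varphi$. Its linearizations are unipotent, so its mean index is $0$.

Expanding gives $p_t^*\omega-p_{-t}^*\omega=t\,\mathcal L_X\omega$. This vanishes at $t=1$, hence for all $t$. So every $\kappa_t$ is symplectic, and $X=X_F$ for a function $F$ with $F(0)=0$.

Let $Z_t$ be the vector field generating $\kappa_t$. Differentiating $\kappa_t\circ p_{-t}=p_t$ gives $Z_t\circ p_t=\frac12(X+d\kappa_tX)$. Therefore
$$\omega(Z_t\circ p_t,\,dp_t\,\xi)=\tfrac12\omega(X,dp_t\,\xi)+\tfrac12\omega(X,dp_{-t}\,\xi)=-dF(\xi).$$
Thus $\kappa_t$ is generated by $F\circ p_t^{-1}$.

Choose a smooth $b\ge0$ supported in $(0,1)$ with integral $1$, and extend it periodically. Put $\beta(t)=\int_0^tb$. The charts $\theta_t=\varphi_H^t\,\theta\,\kappa_{\beta(t)}^{-1}$, for $0\le t\le1$, close up smoothly to a moving chart. It is adapted, since both mean indices vanish. In this chart $H$ is represented by
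$$K_t=b(t)\,F\circ p_{\beta(t)}^{-1},\qquad 0\le t\le 1.$$

We claim that $F$ has a strict local maximum at $0$. For $r>0$, the fixed points of $\kappa_r$ are the zeros of $X$. So (S1) gives $HF_n(\kappa_r)\cong HF_n(H,x)\ne0$.

Since $X$ is Lipschitz, both $\kappa_t$ and the flow $\varphi_F^t$ move a point $z$ by $tX(z)+O(t^2|X(z)|)$. Hence, uniformly in $s\in[0,1]$,
$$\kappa_{sr}\circ\varphi_F^{(1-s)r}(z)-z=rX(z)+O(r^2|X(z)|).$$
For small $r$, the origin is therefore uniformly isolated in this family. Thus $HF_n(\varphi_F^r)\neq0$, and the claim follows from (S8).

### Step 2. An upper barrier

Put $\rho=\pi|z|^2$. Choose $0<a<\varepsilon/4$ so small that the ball $\{\rho\le11a\}$ lies in the chart and, for $0\le t\le1$, the function $F\circ p_t^{-1}$ is negative there except at $0$.

The one-periodic orbits of $G_t=kH_{kt}$ are the $k$-periodic orbits of $H$, with the same actions and mean indices. In the chart $\theta_{kt}$, the Hamiltonian $G$ is represented by $\hat K_t=kK_{kt}$. Put $\hat b(t)=b(kt)$, which has mean $1$. For all large $k$,
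$$\hat K\le0\ \text{ on }\{\rho\le 11a\},\qquad \hat K\le-9a\,\hat b\ \text{ on }\{a\le\rho\le11a\}.$$
Fix such a $k$.

Let $C>4a$ be a large constant. Take the piecewise linear function with vertices
$$(0,0),\quad(2a,0),\quad(8a,-9a),\quad(9a,C),\quad(11a,C).$$
Round its corners in very small intervals, with monotone derivative on each, and call the result $h$. Its descending segment lies on the line $3a-\frac32\rho$.

Let $0\le\chi\le1$ be a cutoff equal to $1$ for $\rho\le10a$ and to $0$ near $\rho=11a$. Define
$$L=\begin{cases}G-\chi\hat K+\hat b\,h(\rho)&\text{in the moving ball }\{\rho\le11a\},\\ G+\hat b\,C&\text{outside it.}\end{cases}$$
Then $L\ge G$. On $\{\rho\le10a\}$, the Hamiltonian $L$ is represented by $\hat b\,h(\rho)$, so its flow preserves this region.

Orbits outside this region are orbits of $G-\chi\hat K$, which does not depend on $C$, with their actions raised by $C$. Choose $C$ so large that all these actions exceed $4a$.

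Consider a time-dependent function of $\rho$ with time average $g(\rho)$. Its flow rotates each sphere, and its orbits are the origin and the spheres where $g'\in\mathbb Z$. The linearized flow is a rotation composed with a unipotent shear. These orbits therefore have
$$A=g-\rho g',\qquad\Delta=-2n\,g' .$$

At the bottom corner of $h$, the orbits of slopes $-1$ and $0$ have actions close to $-a$ and $-9a$. On the upper plateau the action is $C$.

Choose an interval $I$ whose ends avoid the action spectrum of $L$, with left end in $(-a/2,0)$ and right end in $(3a,4a)$. Every orbit of $L$ with action in $I$ is then of one of two kinds:

- *Inner orbits*, which have $\rho<3a$.
- *Rising orbits*, which have $h'\ge1$. Their mean index is at most $-2n$, so under a small perturbation they give generators of index at most $-n$.

**Claim.** $HF_n^I(L)=0$.

On $[0,3a]$, deform $h$ through $h_s=(1-s)h+s(3a-\frac32\rho)$. This does not change $h$ near $3a$. Each $h_s$ is concave on $[0,3a]$, so $h_s-\rho h_s'$ is nondecreasing there, from $h_s(0)\ge0$ to $3a$. Thus the inner actions stay in $[0,3a]$, and all other orbits are unchanged. By (S5), $HF^I$ is unchanged.

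At $s=1$ the only inner orbit is the origin, with mean index $3n$. After a small perturbation, every generator with action in $I$ has index at least $2n$ or at most $-n$. This proves the claim.

### Step 3. The orbit $x^k$ is a boundary for the barrier

Let $Q$ be a smooth function on $S^1\times M$ that equals $\rho$ on $\{\rho\le10a\}$ and is positive elsewhere. For small $\eta>0$, consider
$$L-\eta Q\ \ge\ G-2\eta Q .$$
Equality holds only along $x^k$, which is an orbit of action $0$ for both.

This orbit is nondegenerate for both. Indeed, subtracting a small multiple of $\rho$ translates the discrete spectrum of the Hessian of the action by a small nonzero constant.

Its index is $n$ for both. For $L-\eta Q$ this is clear, since that Hamiltonian is represented by $-\eta\rho$ near the origin. For $G-2\eta Q$, the index is at most $n$, because the mean index tends to $0$ with $\eta$. It is at least $n$ because $\hat K-2\eta\rho\le-2\eta\rho$, and lowering a quadratic Hamiltonian cannot lower $\mu$. The last fact follows from the spectral flow description of $\mu$; see [SZ], [Sa].

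Perturb these two Hamiltonians away from $x^k$, by sufficiently small amounts, to nondegenerate Hamiltonians $G_+\ge G_-$.

The inner orbits of $L-\eta Q$ other than $x^k$ have $h'=-1+\eta$. They lie at the first corner and have action close to $2a$. So every generator of $CF^I(G_+)$ with negative action comes from a rising orbit, and has index at most $-n<n-1$. Hence $x^k$ is a cycle in $CF^I(G_+)$. By the claim,
$$x^k=\partial c\qquad\text{for some }c\in CF^I_{n+1}(G_+).$$

### Step 4. Continuation

Use a decreasing linear homotopy from $G_+$ to $G_-$. By the identity in (S5), every trajectory from $x^k$ to $x^k$, broken or not, has zero energy. So the only one is the stationary trajectory $u(s,t)=x^k(t)$.

This trajectory is regular. Its linearized equation is the continuation equation of a decreasing family of quadratic Hamiltonians. The same identity shows that this equation has no nonzero decaying solution. Its Fredholm index is $n-n=0$, so the linearized operator is invertible.

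By compactness and the implicit function theorem, exactly one trajectory from $x^k$ to $x^k$ remains after a small generic perturbation of the continuation data. The resulting chain map
$$\Psi:CF^I(G_+)\to CF^I(G_-)$$
therefore sends $x^k$ to a chain containing $x^k$.

Since $\partial\Psi(c)=\Psi(x^k)$, some generator of $CF^I_{n+1}(G_-)$ has $x^k$ in its boundary. Its action lies in $(0,4a)$.

Now let $\eta\to0$, so that $G_-\to G$. By (S7), we obtain an orbit $y$ of $G$ with $0\le A(y)\le4a<\varepsilon$ and $|\Delta(y)-(n+1)|\le n$. This proves Proposition 4 and completes the proof of Theorem B. ∎
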